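\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Symmetry in Stein-Weiss inequalities]{Symmetry and symmetry breaking for Stein-Weiss inequalities with a negative weight exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Stein-Weiss inequality from $L^p(\R^n)$ to $L^q(\R^n)$, $p<q$, holds for weight exponents with $\alpha+\beta\geq0$, but rearrangement and moving planes give radial extremals only when $\alpha,\beta\geq0$. We show that in the full range the transition from radial to non-radial extremals is governed by the hyperbola
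\[
\Big(1-\frac{p'\alpha}{n}\Big)\Big(1-\frac{q\beta}{n}\Big)=\Big(1+\frac{p\alpha}{n}\Big)\Big(1+\frac{q'\beta}{n}\Big).
\]
For $p\leq2\leq q$ we locate the transition up to a shift of the weight exponents by at most $2$, uniformly in all parameters (Theorem 1.1). For arbitrary $p<q$ we prove that the hyperbola is the exact transition curve in the limit $n\to\infty$ (Theorem 1.6). It plays the same role for the Stein-Weiss inequality with the fractional Poisson kernel when $\beta\geq0$ (Theorem 1.7). The proofs rest on writing the Riesz potential as a mixture of Poisson kernels of the ball with an infinitely divisible mixing law.
\end{abstract}

\maketitle
{\small {\bf Keywords:} Stein-Weiss inequality; Radial symmetry; Symmetry breaking; Poisson kernel; Hypercontractivity.}

\section{Introduction}

A basic question about a rotation invariant inequality is whether its extremals are radial. If they are, the sharp constant is given by a problem in one variable. We study this question for the doubly weighted inequality of Stein and Weiss \cite{SW},
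\begin{equation}\label{SW}
\int_{\R^n}\int_{\R^n}\frac{f(x)g(y)}{|x|^{\alpha}|x-y|^{\lambda}|y|^{\beta}}\,dxdy\leq C_{n,\alpha,\beta,p,q}\|f\|_{L^p(\R^n)}\|g\|_{L^{q'}(\R^n)}.
\end{equation}
Throughout, $n\geq2$ and $1<p<q<\infty$. The pair $(\alpha,\beta)$ belongs to the triangle
\[
\mathcal T=\Big\{\alpha<\frac n{p'},\ \ \beta<\frac nq,\ \ \alpha+\beta\geq0\Big\},
\]
and $\lambda=\frac n{p'}+\frac nq-\alpha-\beta\in(0,n)$ is fixed by scaling. Since the kernel is positive, we consider only nonnegative functions.

For $\alpha,\beta\geq0$, Lieb \cite{Lieb} proved by rearrangement that extremals exist and are radial (up to translation if $\alpha=\beta=0$). Under the same sign condition, Jin and Li \cite{JL} obtained symmetry for the Euler-Lagrange system by moving planes. For uniqueness results see Chen and Li \cite{CL} and H.~Lu \cite{Lu}, and for the sharp constant when $p=q$ see Beckner \cite{B3}. By the work of Chen, Lu and Tao \cite{CLT}, extremals also exist when one of the exponents is negative and $\alpha+\beta>0$. In that case one weight is radially increasing, and neither rearrangement nor moving planes applies. The Kelvin transform carries some such pairs back to Lieb's range. To our knowledge, the symmetry of extremals for the other pairs and general $\lambda$ has remained open.

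The same restriction appears on the half space. Chen, Liu, Lu and Tao \cite{CLLT} extended an inequality of Hang, Wang and Yan \cite{HWY} to
\begin{equation}\label{PSW}
\int_{\R^n_+}\int_{\partial\R^n_+}\frac{x_n\,f(\xi)g(x)}{|\xi|^{\alpha}|x-\xi|^{n+2-\gamma}|x|^{\beta}}\,d\xi dx\leq C\|f\|_{L^p(\partial\R^n_+)}\|g\|_{L^{q'}(\R^n_+)},
\end{equation}
where $\alpha<\frac{n-1}{p'}$, $\beta<\frac nq+1$, $\alpha+\beta\geq0$, $\frac{n-1}p\geq\frac nq$ and $\gamma=2+\alpha+\beta+\frac{n-1}p-\frac nq<n$. They proved existence and radial symmetry of extremals for $\alpha,\beta\geq0$.

For the local Caffarelli-Kohn-Nirenberg inequalities the picture is complete. Symmetry breaking was found by Catrina and Wang \cite{CW} and by Felli and Schneider \cite{FS}. Dolbeault, Esteban and Loss \cite{DEL2} proved that the Felli-Schneider curve is the exact threshold; see \cite{FLZ} for the $L^p$ case. Related results are in \cite{CM} for second order inequalities, which are connected with the case $\lambda=n-2$, $p=2$ of \eqref{SW}, and in \cite{ADG} for a weighted Gagliardo seminorm.

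\medskip
Our aim is to find the counterpart of the Felli-Schneider curve for \eqref{SW}. We say that \emph{symmetry holds} if the sharp constant equals the best constant among radial functions and every extremal pair is radial. We say that \emph{symmetry is broken} if the sharp constant is strictly larger than the radial one, so that no extremal pair is radial. Set
\[
\mathcal S=\Big\{(\alpha,\beta)\in\mathcal T:\ \Big(1-\frac{p'\alpha}{n}\Big)\Big(1-\frac{q\beta}{n}\Big)\leq\Big(1+\frac{p\alpha}{n}\Big)\Big(1+\frac{q'\beta}{n}\Big)\Big\}
\]
and $\mathcal N=\mathcal T\setminus\mathcal S$. For fixed $p$ and $q$, these are the dilates by $n$ of fixed planar sets. The set $\mathcal S$ contains Lieb's range. The set $\mathcal N$ is empty if $q=p'$. Otherwise it is a lens between an arc of a hyperbola and the line $\alpha+\beta=0$, with one corner at the origin.

\begin{theorem}\label{th1}
Let $(\alpha,\beta)\in\mathcal T$.

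{\rm(i)} If $p\leq2\leq q$ and $(\alpha-2,\beta-2)\in\mathcal S$, then symmetry holds in \eqref{SW}.

{\rm(ii)} If $(\alpha+1,\beta+1)\in\mathcal N$, then symmetry is broken in \eqref{SW}.
\end{theorem}

Theorem \ref{th1} follows from two finer results, which are also effective in low dimensions and for small $n-\lambda$. We write
\[
a=\frac n{p'}-\alpha,\qquad b=\frac nq-\beta,\qquad \delta=\frac1p-\frac1q,\qquad s=\frac{n-\lambda}2.
\]
Thus $a,b>0$, $a+b=\lambda$ and $2s=n\delta+\alpha+\beta$. We also put
\[
M(z)=\frac{\Gamma(\frac z2)\Gamma(s)}{2\Gamma(\frac z2+s)},\qquad
\Theta_c=\frac{q-p}{p-1}\cdot\frac{(a+c)(b+c)}{(n+2c)(n-\lambda)},
\]
\[
\sigma_\ell(p)=\prod_{j=0}^{\ell-1}\frac{j+(n-1)/p'}{j+(n-1)/p}.
\]
By \eqref{Theta} below, $\mathcal S=\{\Theta_0\leq1\}$.

\begin{theorem}\label{th2}
Let $p\leq2\leq q$ and $\mu:=\min\{a,b\}-(1-s)_+>0$. Symmetry holds in \eqref{SW} if
\begin{equation}\label{crit}
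\frac{M(a+\ell)M(b+\ell)}{M(a)M(b)}\Big(1+\frac\ell\mu\Big)^{\delta}<\sqrt{\sigma_\ell(p)\sigma_\ell(q')}\qquad\text{for }\ell=1,2,\dots.
\end{equation}
Condition \eqref{crit} is satisfied whenever $\Theta_2\leq1$, $\alpha+\beta\geq4\delta$, and either $\lambda\leq n-2$ or $\min\{a,b\}\geq2$.
\end{theorem}

In the diagonal case it does not matter how negative one of the exponents is.

\begin{corollary}\label{cor}
If $q=p'$, $\lambda\leq n-2$ and $\alpha+\beta\geq\frac{4(n-\lambda)}{n+4}$, then symmetry holds in \eqref{SW}.
\end{corollary}

\begin{remark}
Condition \eqref{crit} also applies on the line $\alpha+\beta=0$, in every dimension $n\geq3$. Fix $n$, $p\leq2\leq q$ and $\lambda\leq n-2$. The left side of \eqref{crit} is at most $C\mu^{1-\delta}\ell^{\delta-2s}$, and the right side is at least $c\,\ell^{-(n-1)\delta}$. Since $2s\geq n\delta$, symmetry holds when $\min\{a,b\}$ is small.
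\end{remark}

The next result holds for all $p<q$. We write $\Psi=\Gamma'/\Gamma$.

\begin{theorem}\label{th3}
Symmetry is broken in \eqref{SW} if
\begin{equation}\label{break}
\Psi\Big(\frac{n-a}2\Big)-\Psi\Big(\frac a2\Big)+\Psi\Big(\frac{n-b}2\Big)-\Psi\Big(\frac b2\Big)<\log\frac{q-1}{p-1}.
\end{equation}
Condition \eqref{break} is satisfied whenever $a,b>1$ and $\Theta_{-1}\geq1$.
\end{theorem}

When $p>2$ or $q<2$, the orthogonality behind Theorem \ref{th2} is not available. A different argument shows that the hyperbola is still the exact threshold in high dimensions. Consider admissible weights $(\alpha_n,\beta_n)$ in dimension $n$ such that
\begin{equation}\label{lim}
\frac{\alpha_n}n\to\bar\alpha<\frac1{p'},\qquad\frac{\beta_n}n\to\bar\beta<\frac1q,
\end{equation}
and put
\[
\mathcal D=(1+p\bar\alpha)(1+q'\bar\beta)-(1-p'\bar\alpha)(1-q\bar\beta).
\]

\begin{theorem}\label{th4}
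Fix any $1<p<q<\infty$ and assume \eqref{lim}. For all large $n$, symmetry holds in \eqref{SW} if $\mathcal D>0$, and is broken if $\mathcal D<0$.
\end{theorem}

For \eqref{PSW}, a pair is called radial if it is invariant under the rotations of $\partial\R^n_+$.

\begin{theorem}\label{th5}
Fix any $1<p<q<\infty$, and assume \eqref{lim} with $\beta_n\geq0$ and $\alpha_n+\beta_n\geq2$. For all large $n$, symmetry holds in \eqref{PSW} if $\mathcal D>0$, and is broken if $\mathcal D<0$.
\end{theorem}

We do not determine the exact threshold in a fixed dimension. For $p\leq2\leq q$, the pairs left undecided lie within a universal distance of the hyperbola or of the sides of $\mathcal T$.

Several ingredients have precedents. The passage to the cylinder is used in \cite{Lieb,B3}. The idea of combining a one-dimensional problem with a sharp inequality on the sphere appears, for local inequalities, in \cite{DEL1}. Lemma \ref{rep} is a form of the factorization of the Riesz potential into one-sided ball potentials \cite{Rubin}, and the infinite divisibility of logarithms of beta variables is classical \cite{Bo}. The main new step is Lemma \ref{levy}. It compares the best constants of different spherical harmonic sectors by explicit factors, although these constants are themselves unknown.

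Section 2 contains the representation and the comparison of sectors. Section 3 proves the symmetry criterion, and Section 4 proves symmetry breaking and Theorem \ref{th1}. Sections 5 and 6 treat general exponents and the fractional Poisson kernel.

\section{A Poisson kernel representation}

From now on $r=q'$ and $\rho=\sqrt{(p-1)(r-1)}=\sqrt{(p-1)/(q-1)}$. The sphere $\Sp^{n-1}$ carries its uniform probability measure, with pairing $\langle\cdot,\cdot\rangle$. For $\tau>0$ let $P_\tau$ be the operator whose kernel is the Poisson kernel of the ball at radius $e^{-\tau}$,
\[
P_\tau(\omega,\omega')=\frac{2e^{(\frac n2-1)\tau}\sinh\tau}{(2\cosh\tau-2\omega\cdot\omega')^{n/2}}.
\]
It multiplies spherical harmonics of degree $\ell$ by $e^{-\ell\tau}$. Put
\[
w_z(u)=e^{-zu}(1-e^{-2u})^{s-1}\quad(u>0),\qquad\text{so that}\quad\int_0^\infty w_z\,du=M(z).
\]

\begin{lemma}\label{rep}
Let $F(t,\omega)=e^{nt/p}f(e^t\omega)$ and $G(t,\omega)=e^{nt/r}g(e^t\omega)$. The left side of \eqref{SW} is a positive constant times
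\begin{equation}\label{B}
\cB(F,G)=\int_0^\infty\!\!\int_0^\infty w_a(u)w_b(v)\int_\R\langle F(t),P_{u+v}G(t+u-v)\rangle\,dt\,du\,dv.
\end{equation}
\end{lemma}

\begin{proof}
At the points $(t,\omega)$ and $(t+y,\omega')$, the kernel of \eqref{SW} becomes $e^{-(a-b)y/2}D^{-\lambda/2}$, where $D=2\cosh y-2\omega\cdot\omega'$. In the beta integral
\[
D^{-\lambda/2}=\frac{\Gamma(n/2)}{\Gamma(s)\Gamma(\lambda/2)}\int_0^\infty X^{s-1}(X+D)^{-n/2}\,dX
\]
substitute $X=2\cosh\tau-2\cosh y$ with $\tau>|y|$. Then
\[
(X+D)^{-n/2}dX=e^{-(\frac n2-1)\tau}P_\tau(\omega,\omega')\,d\tau.
\]
Write $\tau=u+v$ and $y=u-v$. We have $X=e^{\tau}(1-e^{-2u})(1-e^{-2v})$, and the exponential factors combine to $e^{-\lambda\tau/2-(a-b)y/2}=e^{-au-bv}$.
\end{proof}

Let $A$ be the norm of $\cB$ on $L^p\times L^r$ of the cylinder $\R\times\Sp^{n-1}$. For real $\ell>-\min\{a,b\}$, let $A_\ell$ be the norm on $L^p(\R)\times L^r(\R)$ of
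\[
\cB_\ell(f,g)=\int_0^\infty\!\!\int_0^\infty w_{a+\ell}(u)w_{b+\ell}(v)\int_\R f(t)g(t+u-v)\,dt\,du\,dv.
\]
Up to a common factor, $A$ is the sharp constant in \eqref{SW} and $A_0$ is the best radial constant. Since $2s>\delta$, we have $w_z\in L^{2/(2-\delta)}$. By Young's inequality the convolution kernel of $\cB_\ell$ lies in $L^{1/(1-\delta)}$, and $A_\ell<\infty$. The norm of such a convolution operator is attained \cite{KS}, so extremals of \eqref{SW} exist whenever symmetry holds.

Gauss's formula for $\Psi$ gives
\begin{equation}\label{gauss}
-\frac{M'(z)}{M(z)}=\frac12\Big[\Psi\Big(\frac z2+s\Big)-\Psi\Big(\frac z2\Big)\Big]=\int_0^\infty e^{-zu}h(u)\,du,
\end{equation}
where $h(u)=(1-e^{-2su})/(1-e^{-2u})$. Hence, for $k\geq0$,
\begin{equation}\label{LK}
\frac{M(z+k)}{M(z)}=\exp\Big(-\int_0^\infty(1-e^{-ku})e^{-zu}h(u)\frac{du}u\Big).
\end{equation}

\begin{lemma}\label{levy}
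Let $m_\ell=\dfrac{M(a+\ell)M(b+\ell)}{M(a)M(b)}$.

{\rm(i)} If $-\min\{a,b\}<\ell\leq0$, then $A_\ell\leq m_\ell A_0$.

{\rm(ii)} If $\ell\geq0$ and $\mu>0$, then $A_\ell\leq m_\ell(1+\ell/\mu)^\delta A_0$.
\end{lemma}

\begin{proof}
For a real random variable $Z$, let $\nu(Z)$ be the norm of the form $\mathbb E\int f(t)g(t+Z)\,dt$ on $L^p\times L^r$. Translation invariance gives $\nu(Z+Z')\leq\nu(Z)$ if $Z'$ is independent of $Z$. Scaling gives $\nu(\kappa Z)=\kappa^{-\delta}\nu(Z)$ for $\kappa>0$. Let $U_z$ have density $w_z/M(z)$, and let $Z_\ell=U_{a+\ell}-U_{b+\ell}$, with independent terms. Then $A_\ell/A_0=m_\ell\,\nu(Z_\ell)/\nu(Z_0)$.

By \eqref{LK}, $\kappa U_z$ is infinitely divisible on $[0,\infty)$, without drift and with L\'evy measure $e^{-zu/\kappa}h(u/\kappa)\,du/u$. Suppose that
\begin{equation}\label{dom}
e^{-(z+\ell)u/\kappa}h(u/\kappa)\geq e^{-zu}h(u)\qquad\text{for }u>0,\ z\in\{a,b\}.
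\end{equation}
The difference of the two sides then defines a L\'evy measure. So $\kappa U_{z+\ell}$ has the law of $U_z$ plus an independent variable, and $\kappa Z_\ell$ has the law of $Z_0$ plus an independent variable. It follows that $\nu(Z_\ell)\leq\kappa^\delta\nu(Z_0)$.

For $\ell\leq0$, \eqref{dom} holds with $\kappa=1$, which proves (i). For (ii), put $\varsigma=(1-s)_+$. The function $e^{-\varsigma u}h(u)$ is nonincreasing. For $s\geq1$ this follows from the convexity of $y\mapsto y^s$, and for $s<1$ the function equals $\sinh(su)/\sinh u$. Thus \eqref{dom} holds if $\kappa\geq1$ and $z+\ell-\varsigma\leq\kappa(z-\varsigma)$ for $z\in\{a,b\}$. We may take $\kappa=1+\ell/\mu$.
\end{proof}

The hyperbola enters through the function
\[
R_N(x,y;z)=\frac{(x+z)(y+z)}{(N-x+z)(N-y+z)},
\]
where $x,y>0$, $x+y<N$ and $z>-\min\{x,y\}$. It satisfies
\begin{equation}\label{Rid}
\frac1{R_N(x,y;z)}-1=\frac{(N+2z)(N-x-y)}{(x+z)(y+z)},\qquad R_N\Big(\frac N{p'},\frac Nq;0\Big)=\rho^2.
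\end{equation}
In particular,
\begin{equation}\label{Theta}
R_n(a,b;c)-\rho^2\quad\text{has the sign of}\quad\Theta_c-1.
\end{equation}
The inequality defining $\mathcal S$ is $R_n(a,b;0)\leq\rho^2$.

\begin{lemma}\label{comp}
If $x+y\leq x^*+y^*<N$ and $R_N(x,y;0)\leq R_N(x^*,y^*;0)$, then $R_N(x,y;z)\leq R_N(x^*,y^*;z)$ for all $z\geq0$.
\end{lemma}

\begin{proof}
By \eqref{Rid} it suffices to compare the polynomial
\[
\frac{xy+(x+y)z+z^2}{N-x-y}
\]
with its starred version. The hypotheses order each of the three coefficients.
\end{proof}

\section{The proof of Theorem \ref{th2}}

We use Lieb's sharp Hardy-Littlewood-Sobolev inequality \cite{Lieb} on $\Sp^{n-1}$, in the spectral form given by Beckner \cite{B2}. If $1<p\leq2$ and $\varphi=\sum\varphi_\ell$ is the expansion in spherical harmonics, then
\begin{equation}\label{LB}
\sum_{\ell\geq0}\sigma_\ell(p)\|\varphi_\ell\|_2^2\leq\|\varphi\|_p^2.
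\end{equation}

\emph{Step 1. Condition \eqref{crit} implies symmetry.}
Put $f_\ell(t)=\|F_\ell(t)\|_{L^2(\Sp^{n-1})}$, and define $g_\ell$ from $G$ in the same way. The reverse Minkowski inequality in $L^{p/2}(\R)$ and \eqref{LB} give
\[
\sum_\ell\sigma_\ell(p)\|f_\ell\|_p^2\leq\Big\|\sum_\ell\sigma_\ell(p)f_\ell^2\Big\|_{p/2}\leq\|F\|_p^2.
\]
The analogous bound holds for $G$, because $r\leq2$. By Lemma \ref{levy}(ii) and \eqref{crit}, we have $A_\ell<\sqrt{\sigma_\ell(p)\sigma_\ell(r)}\,A_0$ for $\ell\geq1$. Expanding $P_{u+v}$ in \eqref{B} and using the Cauchy-Schwarz inequality, we obtain
\begin{align*}
\cB(F,G)&\leq\sum_\ell A_\ell\|f_\ell\|_p\|g_\ell\|_r\\
&\leq A_0\sum_\ell\sqrt{\sigma_\ell(p)\sigma_\ell(r)}\,\|f_\ell\|_p\|g_\ell\|_r\leq A_0\|F\|_p\|G\|_r.
\end{align*}
Thus $A=A_0$. For an extremal pair all the terms with $\ell\geq1$ must vanish. Hence $\|f_0\|_p=\|F\|_p$ and $\|g_0\|_r=\|G\|_r$. By the equality case of Jensen's inequality, $F$ and $G$ do not depend on $\omega$.

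\medskip
\emph{Step 2. Verification of \eqref{crit}.}
Assume the hypotheses in the last sentence of the theorem. The argument is symmetric in $a$ and $b$, so let $a\leq b$. Put
\[
N=n+4,\qquad\Lambda(z)=\log\Big(1+\frac{2s}z\Big),\qquad l(z)=\log\Big(1+\frac1z\Big).
\]
The condition $\alpha+\beta\geq4\delta$ says that $\delta\leq2s/N$, or equivalently that $(a+2)+(b+2)\leq\frac N{p'}+\frac Nq$.

Fix an integer $j\geq0$ and let $J=2+\frac{Nj}{n-1}$. Since $\Theta_2\leq1$, Lemma \ref{comp} applies to the pairs $(a+2,b+2)$ and $(\frac N{p'},\frac Nq)$. At the point $J-2$ it gives
\begin{equation}\label{s1}
e^{-\Lambda(a+J)-\Lambda(b+J)}\leq\frac{\sigma_{j+1}(p)\sigma_{j+1}(r)}{\sigma_j(p)\sigma_j(r)}.
\end{equation}
We have $\frac1{1+y}>1-y+\frac{y^2}2$ for $0<y<1$. Hence \eqref{LK} and Frullani's formula yield, for $z>0$,
\begin{equation}\label{s2}
\begin{split}
\log\frac{M(z)}{M(z+1)}&=\int_0^\infty e^{-zu}\,\frac{1-e^{-2su}}{1+e^{-u}}\,\frac{du}u\\
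&>\Lambda(z)-\Lambda(z+1)+\tfrac12\Lambda(z+2).
\end{split}
\end{equation}
For $z=b+j$ the last expression is at least $\frac12\Lambda(b+J)$. For $z=a+j$ we claim that
\begin{equation}\label{s3}
\Lambda(z)-\Lambda(z+1)+\tfrac12\big[\Lambda(z+2)-\Lambda(a+J)\big]\geq\frac{2s}N\,l(\mu+j).
\end{equation}
Granting this, \eqref{s1} and \eqref{s2} give
\[
\frac{m_{j+1}}{m_j}\Big(\frac{\mu+j+1}{\mu+j}\Big)^\delta<\Big(\frac{\sigma_{j+1}(p)\sigma_{j+1}(r)}{\sigma_j(p)\sigma_j(r)}\Big)^{1/2},
\]
and the product over $0\leq j<\ell$ is \eqref{crit}.

It remains to prove \eqref{s3}. The function $(y+1)l(y)$ is decreasing, so
\begin{equation}\label{s4}
\Lambda(z)-\Lambda(z+1)=l(z)-l(z+2s)\geq\frac{2s\,l(z)}{z+2s+1}.
\end{equation}
Next, $y/(y+2s)$ is increasing, $J-j-2=\frac{5j}{n-1}$ and $a+J\leq\frac N{n-1}(z+2)$. Therefore
\begin{equation}\label{s5}
\begin{split}
\tfrac12\big[\Lambda(z+2)-\Lambda(a+J)\big]&=\int_{z+2}^{a+J}\frac{sy}{y+2s}\,\frac{dy}{y^2}\geq\frac{s(J-j-2)}{(a+J)(z+2s+2)}\\
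&\geq\frac{5sj}{N(z+2)(z+2s+2)}.
\end{split}
\end{equation}
We now find $\vartheta$ such that
\begin{equation}\label{s6}
l(\mu+j)\leq\vartheta\,l(z),\qquad\vartheta(z+2s+1)-N\leq(j-2)_+.
\end{equation}
If $s\geq1$, then $\mu=a$ and $a+2s<n$, so $\vartheta=1$ works. If $s<1$, then $a\geq2$ and $N\geq8$, and we take $\vartheta=\frac{j+2}{j+1}$. Since $y\,l(y)$ is increasing,
\[
l(\mu+j)\leq l(z-1)\leq\frac z{z-1}\,l(z)\leq\vartheta\,l(z).
\]
Moreover $a+2s+1\leq\frac n2+s+1\leq\frac N2$, and
\[
\vartheta\Big(\frac N2+j\Big)-N=\frac j{j+1}\Big(j+2-\frac N2\Big)\leq(j-2)_+.
\]
This proves \eqref{s6}. Using $l(z)\leq1/z$ and $z\geq j$, we conclude that
\[
\frac{2s}N\,l(\mu+j)-\frac{2s\,l(z)}{z+2s+1}\leq\frac{2s(j-2)_+}{Nz(z+2s+1)}\leq\frac{4sj}{N(z+2)(z+2s+2)}.
\]
Together with \eqref{s4} and \eqref{s5}, this gives \eqref{s3}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Since $n-\lambda=n\delta+\alpha+\beta$, the hypothesis is equivalent to $\alpha+\beta\geq4\delta$. With $N=n+4$ we then have $n-\lambda\geq N\delta$ and $a+b+4\leq2N/q$. Hence $(a+2)(b+2)\leq N^2/q^2$. As $\frac{q-p}{p-1}=p'q\delta=q^2\delta$, we get $\Theta_2\leq1$.
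\end{proof}

\section{The proof of Theorems \ref{th3} and \ref{th1}}

The radial extremal is not explicit. The next lemma replaces its second variation by a condition on the constants $A_\ell$ at negative degrees.

\begin{lemma}\label{second}
If $A=A_0$, then $A_{-L}\geq\rho^{-L}A_0$ for $0<L<\min\{a,b\}$.
\end{lemma}

\begin{proof}
Let $f,g\geq0$ have unit norm in $L^p(\R)$ and $L^r(\R)$, and put
\[
F=f(t)\Big(1+\frac{\varepsilon\omega_1}{\sqrt{p-1}}\Big),\qquad G=g(t)\Big(1+\frac{\varepsilon\omega_1}{\sqrt{r-1}}\Big).
\]
The product $\|F\|_p\|G\|_r=1+\varepsilon^2/n+o(\varepsilon^2)$ does not depend on $f$ and $g$, and
\[
\cB(F,G)=\cB_0(f,g)+\frac{\varepsilon^2}{n\rho}\,\cB_1(f,g).
\]
By H\"older's inequality, $\ell\mapsto\log\cB_\ell(f,g)$ is convex. Thus $\cB_1\geq\cB_0\,(\cB_0/A_{-L})^{1/L}$. Letting $\cB_0(f,g)\to A_0$ and using $A=A_0$, we find
\[
1+\frac{\varepsilon^2}{n\rho}\Big(\frac{A_0}{A_{-L}}\Big)^{1/L}\leq1+\frac{\varepsilon^2}n+o(\varepsilon^2).
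\]
The lemma follows as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Suppose that $A=A_0$. Lemmas \ref{second} and \ref{levy}(i) give $m_{-L}\geq\rho^{-L}$. Letting $L\to0$, we get
\[
-\frac{M'(a)}{M(a)}-\frac{M'(b)}{M(b)}\geq\log\frac1\rho.
\]
By \eqref{gauss} and $a+b+2s=n$, this contradicts \eqref{break}.

For $z>1$, \eqref{gauss} and $\sinh u>u$ give
\begin{equation}\label{mean}
-\frac{M'(z)}{M(z)}=\int_0^\infty e^{-(z-1)u}\,\frac{1-e^{-2su}}{2\sinh u}\,du<\frac12\log\Big(1+\frac{2s}{z-1}\Big).
\end{equation}
So for $a,b>1$ the left side of \eqref{break} is less than $-\log R_n(a,b;-1)$. The last assertion now follows from \eqref{Theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
In case (i) we have $\alpha+\beta\geq4>4\delta$ and $n-\lambda>4$. Moreover
\[
\Theta_2\leq\frac{q-p}{p-1}\cdot\frac{(a+2)(b+2)}{n(n-\lambda-4)}\leq1,
\]
because the middle term is the value of $\Theta_0$ at $(\alpha-2,\beta-2)$. So Theorem \ref{th2} applies. In case (ii) we have $a,b>1$, and in the same way
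\[
\Theta_{-1}\geq\frac{q-p}{p-1}\cdot\frac{(a-1)(b-1)}{n(n-\lambda+2)}>1.
\]
So Theorem \ref{th3} applies.
\end{proof}

\section{The proof of Theorem \ref{th4}}

We omit the index $n$ on the parameters. In this section and the next, $c$ and $C$ denote positive constants independent of $n$. Under \eqref{lim} the ratios $a/n$, $b/n$ and $s/n$ have positive limits. Put
\[
\bar\tau=-\frac12\lim_{n\to\infty}\log R_n(a,b;0).
\]
Then $\bar\tau-\log\frac1\rho$ has the sign of $\mathcal D$. If $\mathcal D<0$, then $\Theta_{-1}>1$ for large $n$, and Theorem \ref{th3} applies. For the rest of the section we assume $\mathcal D>0$.

Let $A^T$ be the norm of the form obtained by restricting the integral \eqref{B} to $u+v<T$. The theorem follows from the next two lemmas.

\begin{lemma}\label{hyper}
For every $T>\log\frac1\rho$ there is $\eta_0=\eta_0(p,q,T)>0$, independent of $n$, such that symmetry holds whenever $A^T\leq\eta_0A_0$.
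\end{lemma}

\begin{proof}
Let $\varphi,\psi\geq0$ be functions on the sphere with $\|\varphi\|_p=\|\psi\|_r=1$. Put $\varepsilon=1-\|\varphi\|_1$ and $\varepsilon'=1-\|\psi\|_1$. Let $\Phi_p(x)=x^p-1-p(x-1)\geq0$, so that $\int\Phi_p(\varphi)=p\varepsilon$ and $\int\Phi_r(\psi)=r\varepsilon'$. We claim that for some $c\in(0,\frac12]$ and all $\tau>0$,
\begin{equation}\label{ang}
\begin{split}
\langle\varphi,P_\tau\psi\rangle\leq{}&(1-c\varepsilon)^{1/p}(1-c\varepsilon')^{1/r}\\
&+C\one_{\{\tau<T\}}\Big[\varepsilon^{1/p}(\varepsilon')^{1/p'}+\big\langle\Phi_p(\varphi)^{1/p},P_\tau\Phi_r(\psi)^{1/r}\big\rangle\Big].
\end{split}
\end{equation}

For $\tau\geq T$ we use Beckner's theorem \cite{B1}: on a sphere of any dimension, $P_\tau$ is a contraction from $L^{p_1}$ to $L^{q_1}$ if $1<p_1\leq q_1<\infty$ and $e^{-2\tau}\leq\frac{p_1-1}{q_1-1}$. Choose $p_1\in(1,p)$ and $r_1\in(1,r)$ with $(p_1-1)(r_1-1)\geq e^{-2T}$. By H\"older's inequality there is $\vartheta\in(0,1)$ such that
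\[
\langle\varphi,P_\tau\psi\rangle\leq\|\varphi\|_{p_1}\|\psi\|_{r_1}\leq(1-\varepsilon)^\vartheta(1-\varepsilon')^\vartheta\leq(1-\vartheta\varepsilon)(1-\vartheta\varepsilon').
\]
This gives \eqref{ang} for $\tau\geq T$, with any $c\leq\vartheta$.

For $\tau<T$ we use that, given $\eta>0$, there is $C$ such that for all $x,y\geq0$,
\begin{align*}
(x-1)(y-1)\leq{}&\eta\big[\Phi_p(x)+\Phi_r(y)\big]+C\Phi_p(x)^{1/2}\Phi_r(y)^{1/2}\\
&+C\Phi_p(x)^{1/p}\Phi_r(y)^{1/r}.
\end{align*}
Indeed, choose $K\geq2$ such that $x\leq\eta\min\{\Phi_p(x),\Phi_r(x)\}$ for $x\geq K$. If one variable exceeds $K$ and the other is at most $2$, the first term suffices. If both are at most $K$, the second suffices. If both exceed $2$, the third suffices.

Take $\eta=1/(4\max\{p,r\})$, put $x=\varphi(\omega)$ and $y=\psi(\omega')$, and integrate against $P_\tau(\omega,\omega')$. The left side becomes $\langle\varphi,P_\tau\psi\rangle-1+\varepsilon+\varepsilon'$. The first term contributes at most $\frac14(\varepsilon+\varepsilon')$. The second contributes at most
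\[
C\sqrt{\varepsilon\varepsilon'}\leq\tfrac14(\varepsilon+\varepsilon')+C'\varepsilon^{1/p}(\varepsilon')^{1/p'}.
\]
Since $1-\frac12(\varepsilon+\varepsilon')\leq(1-c\varepsilon)^{1/p}(1-c\varepsilon')^{1/r}$, we obtain \eqref{ang}.

Now let $\|F\|_p=\|G\|_r=1$. Write $F(t)=f(t)\varphi_t$ and $G(t)=g(t)\psi_t$, with $\varphi_t,\psi_t$ normalized as above. Put
\[
E=\int f^p\varepsilon\,dt,\qquad E'=\int g^r\varepsilon'\,dt.
\]
Because $r<p'$ and $E'\leq1$, the $L^r$ norms of $g\,(\varepsilon')^{1/p'}$ and of $g\,\Phi_r(\psi)^{1/r}$ are at most $C(E')^{1/p'}$. Inserting \eqref{ang} into \eqref{B}, we find
\begin{align*}
\cB(F,G)&\leq A_0(1-cE)^{1/p}(1-cE')^{1/r}+CA^TE^{1/p}(E')^{1/p'}\\
&\leq A_0-(c'A_0-CA^T)(E+E').
\end{align*}
If $A^T\leq\eta_0A_0$ with $\eta_0<c'/C$, then $A=A_0$, and an extremal pair has $E=E'=0$. This means that $F$ and $G$ do not depend on $\omega$.
\end{proof}

We estimate $A^T$ by comparison with the unweighted inequality, for which rearrangement is available.

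\begin{lemma}\label{small}
If $\mathcal D>0$, there is $T>\log\frac1\rho$ such that $A^T\leq e^{-cn}A_0$ for all large $n$.
\end{lemma}

\begin{proof}
For large $n$ we have $s>1$, so $w_z$ is log-concave, with maximum at
\[
u(z)=\frac12\log\Big(1+\frac{2s-2}z\Big).
\]
In this proof we divide $w_a$ and $w_b$ by their maxima, which does not change $A^T/A_0$. With this normalization,
\begin{equation}\label{size}
cn^{-2}\leq A_0\leq C.
\end{equation}
For the lower bound, note that $w_a\geq e^{-1}$ on $[u(a),u(a)+\frac1n]$, and likewise for $w_b$, and test with indicator functions of intervals. For the upper bound, \eqref{mean} shows that the probability densities proportional to $w_a$ and $w_b$ have bounded means. So half of the mass of each lies in a fixed interval, and $\int w_a,\int w_b\leq C$. The kernel of $\cB_0$ is therefore bounded in $L^1\cap L^\infty$, and Young's inequality applies.

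A star marks the corresponding normalized objects for $\alpha=\beta=0$. Thus $a^*=n/p'$, $b^*=n/q$ and $s^*=n\delta/2\leq s$. The Riesz rearrangement inequality and \eqref{size} give
\begin{equation}\label{HLS}
A^*=A_0^*\leq C.
\end{equation}
Write $W(u,v)=w_a(u)w_b(v)$ and $H(\tau)=\log\max_{u+v=\tau}W(u,v)$.

\medskip
\emph{Step 1. Comparison of $H$ and $H^*$.}
For $L>-\min\{a,b\}$ put
\[
\tau(L)=u(a+L)+u(b+L)=-\tfrac12\log R_{n-2}(a,b;L).
\]
This is a decreasing bijection onto $(0,\infty)$. On the line $u+v=\tau(L)$, the maximum of $W$ is attained at $(u(a+L),u(b+L))$. Both partial derivatives of $\log W$ equal $L$ there. Hence $H'(\tau(L))=L$.

It follows that $H/n$ converges pointwise to a continuous function $\bar H\leq0$ which vanishes only at $\bar\tau=\lim\tau(0)$. Likewise $H^*/n\to\bar H^*$, and $\bar H^*$ vanishes at $\log\frac1\rho<\bar\tau$. So we can fix $T\in(\log\frac1\rho,\bar\tau)$ with $\bar H(T)<\bar H^*(T)$.

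For large $n$ we have $\tau^*(0)<T<\tau(0)$ and $a+b\leq a^*+b^*<n-2$. Lemma \ref{comp} gives $\tau(L)\geq\tau^*(L)$ for all $L\geq0$. Passing to the inverse functions, we get $H'\geq(H^*)'$ on $(0,T]$. Therefore
\begin{equation}\label{gap}
H(\tau)-H^*(\tau)\leq H(T)-H^*(T)\leq-cn\qquad(0<\tau\leq T).
\end{equation}

\emph{Step 2. The range $\tau=u+v\leq\frac1n$.}
Let $\Pi=(1-e^{-2u})(1-e^{-2v})$, and let $\Pi_\tau$ be its maximum on the line $u+v=\tau$. In this range $e^{-au-bv}$ and $e^{-a^*u-b^*v}$ lie in $[e^{-1},1]$. Thus
\[
W\leq e^{H(\tau)+1}(\Pi/\Pi_\tau)^{s-1},\qquad W^*\geq e^{H^*(\tau)-1}(\Pi/\Pi_\tau)^{s^*-1}.
\]
By \eqref{gap} and $s\geq s^*$ we get $W\leq Ce^{-cn}W^*$. By \eqref{HLS}, this part of $\cB$ has norm at most $Ce^{-cn}$.

\medskip
\emph{Step 3. The range $\frac1n<\tau<T$.}
Let $(u_0,v_0)$ maximize $W^*$ on the line $u+v=\tau$. Consider the points of this line with $u\geq(1-\frac1n)u_0$ and $v\geq(1-\frac1n)v_0$. They correspond to an interval of values of $u$ of length $\tau/n$, which contains $u_0$. There $W^*\geq ce^{H^*(\tau)}$, by the concavity of $1-e^{-2u}$. Hence
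\[
V(\tau):=\int_0^\tau W^*(u,\tau-u)\,du\geq cn^{-2}e^{H^*(\tau)}.
\]
By \eqref{gap}, $W(u,v)\leq Cn^2e^{-cn}V(u+v)$ in this range.

Let $Q=\int_0^TV(\tau)P_\tau\,d\tau$. Testing \eqref{HLS} with $\one_{[0,1]}(t)\varphi(\omega)$ and $\one_{[-T,T+1]}(t)\psi(\omega)$ gives $\langle\varphi,Q\psi\rangle\leq C\|\varphi\|_p\|\psi\|_r$. So this part of $\cB(F,G)$ is at most
\[
Cn^2e^{-cn}\iint_{|t-t'|\leq T}\langle F(t),QG(t')\rangle\,dtdt'\leq Cn^2e^{-cn}\|F\|_p\|G\|_r,
\]
by Young's inequality. Steps 2 and 3 and the lower bound in \eqref{size} prove the lemma, and with it Theorem \ref{th4}.
\end{proof}

\section{The proof of Theorem \ref{th5}}

For large $n$ all the conditions for \eqref{PSW} are satisfied. Write $\xi=e^t\omega$ and $x=e^{t'}(\omega',\zeta)$, where $\omega,\omega'\in\Sp^{n-2}$ and $\zeta>0$. Put $F=e^{(n-1)t/p}f$ and $G=e^{nt'/r}g$. In this section
\[
a=\frac{n-1}{p'}-\alpha,\qquad b=\frac nq+1-\beta,\qquad2s=n-1-a-b.
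\]
Then $a+b=n+2-\gamma$. These are the parameters of \eqref{SW} in dimension $n-1$ with the weights $(\alpha,\beta-1-\frac1q)$. Those weights are admissible because $\alpha+\beta\geq2$, and they have the same limits \eqref{lim}. We keep the notation $A_\ell$, $A^T$, $m_\ell$ and $\bar\tau$ for that inequality.

With $y=t'-t$ we have
\[
|x-\xi|^2=e^{t+t'}\big(2\cosh y+\zeta^2e^y-2\omega\cdot\omega'\big).
\]
Repeat the proof of Lemma \ref{rep} with $X=2\cosh\tau-2\cosh y-\zeta^2e^y$. The left side of \eqref{PSW} becomes a constant times
\[
\widetilde\cB(F,G)=\iiint w_a(u)w_b(v)\,\chi\int_\R\langle F(t),P_{u+v}G(t+u-v,\zeta)\rangle\,dt\,du\,dv\,d\zeta,
\]
where $u,v,\zeta>0$ and
\[
\chi=\zeta(1+\zeta^2)^{-\beta/2}\Big(1-\frac{\zeta^2e^{-2v}}{(1-e^{-2u})(1-e^{-2v})}\Big)_+^{s-1}.
\]
Define $\widetilde A$, $\widetilde A_\ell$ and $\widetilde A^T$ from $\widetilde\cB$ as before. The proofs of Lemmas \ref{second} and \ref{hyper} use only that the form is a positive mixture of the operators $P_{u+v}$. They apply to $\widetilde\cB$, with $(t',\zeta)$ in place of the radial variable of $G$.

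Since $\beta\geq0$ and $s>1$, we have $0\leq\chi\leq\zeta\one_{\{\zeta\leq e^v\}}$. H\"older's inequality gives $\int\chi\,G\,d\zeta\leq e^{2(u+v)}\|G\|_{L^r(d\zeta)}$. Hence
\begin{equation}\label{up}
\widetilde A^T\leq e^{2T}A^T,\qquad\widetilde A_{-L}\leq A_{-L-2}.
\end{equation}
On the other hand, $\chi\geq c\zeta$ if $\zeta\leq\frac1n$, $u\geq u(a)$ and $v\geq u(b)$. Multiply the second test function used for \eqref{size} by $\one_{\{\zeta\leq1/n\}}$. Together with the upper bound in \eqref{size}, this gives
\begin{equation}\label{low}
\widetilde A_0\geq cn^{-4}A_0.
\end{equation}

If $\mathcal D>0$, then Lemma \ref{small}, \eqref{up} and \eqref{low} give $\widetilde A^T/\widetilde A_0\to0$. By Lemma \ref{hyper}, symmetry holds for large $n$.

If $\mathcal D<0$, take $L=\sqrt n$. By \eqref{up}, \eqref{low}, Lemma \ref{levy}(i) and \eqref{mean},
\[
\frac1L\log\frac{\widetilde A_{-L}}{\widetilde A_0}\leq\frac{\log m_{-L-2}+C\log n}L\leq\bar\tau+o(1).
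\]
Since $\bar\tau<\log\frac1\rho$, Lemma \ref{second} shows that $\widetilde A>\widetilde A_0$ for large $n$. \qed

\begin{thebibliography}{99}

\bibitem{ADG} W. Ao, A. DelaTorre and M. d. M. Gonz\'alez, Symmetry and symmetry breaking for the fractional Caffarelli-Kohn-Nirenberg inequality, J. Funct. Anal. 282 (2022), 109438.

\bibitem{B1} W. Beckner, Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$, Proc. Nat. Acad. Sci. U.S.A. 89 (1992), 4816--4819.

\bibitem{B2} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality, Ann. of Math. 138 (1993), 213--242.

\bibitem{B3} W. Beckner, Pitt's inequality with sharp convolution estimates, Proc. Amer. Math. Soc. 136 (2008), 1871--1885.

\bibitem{Bo} L. Bondesson, Generalized Gamma Convolutions and Related Classes of Distributions and Densities, Lecture Notes in Statistics 76, Springer, 1992.

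\bibitem{CM} P. Caldiroli and R. Musina, On Caffarelli-Kohn-Nirenberg-type inequalities for the weighted biharmonic operator in cones, Milan J. Math. 79 (2011), 657--687.

\bibitem{CW} F. Catrina and Z.-Q. Wang, On the Caffarelli-Kohn-Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions, Comm. Pure Appl. Math. 54 (2001), 229--258.

\bibitem{CLLT} L. Chen, Z. Liu, G. Lu and C. Tao, Stein-Weiss inequalities with the fractional Poisson kernel, Rev. Mat. Iberoam. 36 (2020), 1289--1308.

\bibitem{CLT} L. Chen, G. Lu and C. Tao, Existence of extremal functions for the Stein-Weiss inequalities on the Heisenberg group, J. Funct. Anal. 277 (2019), 1112--1138.

\bibitem{CL} W. Chen and C. Li, The best constant in a weighted Hardy-Littlewood-Sobolev inequality, Proc. Amer. Math. Soc. 136 (2008), 955--962.

\bibitem{DEL1} J. Dolbeault, M. J. Esteban and M. Loss, Symmetry of extremals of functional inequalities via spectral estimates for linear operators, J. Math. Phys. 53 (2012), 095204.

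\bibitem{DEL2} J. Dolbeault, M. J. Esteban and M. Loss, Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces, Invent. Math. 206 (2016), 397--440.

\bibitem{FLZ} S. Fan, G.-D. Li and J. Zhang, Symmetry and symmetry breaking for the general-$p$ Caffarelli-Kohn-Nirenberg inequality, arXiv:2611.38792.

\bibitem{FS} V. Felli and M. Schneider, Perturbation results of critical elliptic equations of Caffarelli-Kohn-Nirenberg type, J. Differential Equations 191 (2003), 121--142.

\bibitem{HWY} F. Hang, X. Wang and X. Yan, Sharp integral inequalities for harmonic functions, Comm. Pure Appl. Math. 61 (2008), 54--95.

\bibitem{JL} C. Jin and C. Li, Symmetry of solutions to some systems of integral equations, Proc. Amer. Math. Soc. 134 (2006), 1661--1670.

\bibitem{KS} G. V. Kalachev and S. Yu. Sadov, On maximizers of a convolution operator in $L_p$-spaces, Sb. Math. 210 (2019), 1129--1147.

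\bibitem{Lieb} E. H. Lieb, Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities, Ann. of Math. 118 (1983), 349--374.

\bibitem{Lu} H. Lu, Uniqueness of extremizers and convergence of the Euler-Lagrange iteration for the critical Hardy-Littlewood-Sobolev inequality, arXiv:2611.08222.

\bibitem{Rubin} B. Rubin, Fractional Integrals and Potentials, Longman, Harlow, 1996.

\bibitem{SW} E. M. Stein and G. Weiss, Fractional integrals on $n$-dimensional Euclidean space, J. Math. Mech. 7 (1958), 503--514.

\end{thebibliography}

\end{document}
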